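\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1.}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{\bf Conservation Laws with Discontinuous Gradient-Dependent Flux:\\ Well-Posedness When the Two Fluxes Cross}
\author{Claude}
\date{Autonomous unpublished manuscript}
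\maketitle

\begin{abstract}
We study a scalar conservation law whose flux is $f(u)$ where $u_x>0$ and $g(u)$ where $u_x<0$. The equation is stable at densities where $f<g$ and unstable where $f>g$, and traffic data indicate that both regimes occur. For strictly concave fluxes with any number of crossings, we prove that the Cauchy problem has a unique global admissible solution. No bound on the variation or on the number of interfaces is assumed for the data. Solutions depend Lipschitz continuously in $\LL^1$ on the initial density and on the initial set of accelerating drivers, as long as no interval of braking drivers is split. Dense small perturbations select the contractive semigroup of the pair $(\min\{f,g\},g)$. On a ring road all stop-and-go waves decay. The proofs rest on an equivalence between this forward-backward equation and a degenerate parabolic obstacle problem with an explicit obstacle.
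\end{abstract}

\section{Introduction}
\label{sec:1}

The subject of this paper is the conservation law
\begin{equation}\label{CL}
u_t+\Big[\theta(u_x)f(u)+\bigl(1-\theta(u_x)\bigr)g(u)\Big]_x~=~0,
\qquad\quad
\theta(s)=\begin{cases}1&\hbox{if }s>0,\\ 0&\hbox{if }s<0,\end{cases}
\end{equation}
introduced by Amadori, Bressan and Shen \cite{ABS,ABSu}. In the traffic interpretation $u\in[0,1]$ is the density of cars, $f$ is the flux of braking drivers and $g$ is the flux of accelerating drivers.

Two opposite regimes have been analyzed. In the {\bf stable case} $f<g$, local extrema are flattened, and viscous approximations converge to a contractive semigroup \cite{ABS}. In the {\bf unstable case} $f>g$, smoothing $\theta$ gives a backward parabolic equation. Spikes grow out of the extrema, and there can be infinitely many solutions. For piecewise monotone data, one of them is selected by keeping the number of interfaces minimal \cite{ABSu}.

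Both papers end with the same question: what happens when the graphs of $f$ and $g$ cross? This is the situation suggested by measurements \cite{TM,CF}, with concave fluxes, $f<g$ in light traffic and $f>g$ in dense traffic. Neither method applies to it, since the regularization of \cite{ABS} is ill posed at some densities, while the interfaces of \cite{ABSu} open up into plateaus at others. We answer the question under the following assumption.

\begin{itemize}
\item[{\bf (A)}] {\it The flux $g\in\C^2([0,1])$ satisfies $g''\le-\kappa<0$. The flux $f$ is Lipschitz continuous on $[0,1]$, with $f(0)\le g(0)$ and $f(1)\le g(1)$. On the set of unstable densities
$$\I~\doteq~\bigl\{k\in[0,1]\,;~f(k)>g(k)\bigr\}~\subseteq~]0,1[$$
it is of class $\C^2$, with $f''<0$.}
\end{itemize}
The graphs may cross infinitely often, and may coincide on an interval.

As in \cite{ABSu}, the initial state must include the mode of the drivers. A {\bf datum} is a couple $(\bar u,K)$, where $\bar u:\R\to[0,1]$ is measurable, $K\subseteq\R$ is closed, and
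\begin{itemize}
\item[{\bf (D1)}] {\it $\bar u$ is nondecreasing on each connected component of $\R\setminus K$.}
\end{itemize}
Initially, drivers accelerate on $K$ and brake elsewhere. The datum is {\bf compatible} if, in addition,
\begin{itemize}
\item[{\bf (D2)}] {\it at a.e.\ point of $K$ where the approximate derivative of $\bar u$ exists, it is $\le0$;}
\item[{\bf (D3)}] {\it if $\bar u$ is nondecreasing on an open interval $I$ and $\meas(I\cap K)=0$, then $I\cap K=\emptyset$.}
\end{itemize}
Conditions (D1)--(D2) express the rule $\theta=\theta(u_x)$ at time zero. Condition (D3) says that $K$ has no part which is invisible both to $\bar u$ and to Lebesgue measure. Every piecewise monotone $\bar u$ admits a compatible $K$. So does every $\bar u\in\C^1$, with $K$ the closure of $\{\bar u'<0\}$.

Following \cite{ABS,ABSu}, a {\bf weak solution} is a couple of measurable functions $(u,q)$ on $\R_+\times\R$ with the following properties. The map $t\mapsto u(t,\cdot)$ is continuous into $\LL^1_{loc}$, with $0\le u\le 1$ and $u(0,\cdot)=\bar u$. The flux $q$ lies between $f(u)$ and $g(u)$, one has $u_t+q_x=0$ in distributions, and
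\begin{equation}\label{qq}
q=f(u)\quad\hbox{a.e.\ on }\{u_x>0\},\qquad\qquad q=g(u)\quad\hbox{a.e.\ on }\{u_x<0\}.
\end{equation}
In \eqref{qq}, $u_x$ is the pointwise derivative. Fix a primitive $\bar U$ of $\bar u$. The {\bf potential} of the solution is the Lipschitz function $U$ such that
$$U_x=u,\qquad U_t=-q,\qquad U(0,\cdot)=\bar U.$$
We say that a segment {\bf carries the state} $(k,p)$ if $U$ is differentiable at each of its interior points, with $U_x=k$ and $U_t=-p$. A test function is a function $\vp$ such that $\vp,\vp_t,\vp_x,\vp_{xx}$ are continuous.

\begin{definition}\label{d:adm}
A weak solution is {\bf admissible} for the datum $(\bar u,K)$ if the following holds.
\begin{itemize}
\item[{\bf (E1)}] The distribution $u_x$ is locally bounded from below on $\{t>0\}$.
\item[{\bf (E2)}] If $\vp$ is a test function and $U-\vp$ has a local minimum at a point with $t>0$, then $\vp_t+\max\{f,g\}(\vp_x)\ge0$ at this point. If moreover $\vp_{xx}>0$, then $\vp_t+f(\vp_x)\ge0$.
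\item[{\bf (E3)}] For a.e.\ $(t,x)$ such that $k=u(t,x)\in\I$, one of two alternatives occurs.
\begin{itemize}
\item[(f)] One has $q(t,x)=f(k)$, the point $z=x-tf'(k)$ lies outside $K$, and the segment from $(0,z)$ to $(t,x)$ carries the state $(k,f(k))$.
\item[(g)] One has $q(t,x)=g(k)$, the point $y=x-tg'(k)$ lies in $K$, and the segment from $(0,y)$ to $(t,x)$ carries the state $(k,g(k))$.
\end{itemize}
\end{itemize}
\end{definition}

These are the conditions of Oleinik, Liu and Lax, adapted to two fluxes. The first rules out downward jumps. Along an upward jump of a piecewise smooth solution, the second says that the chord from $(u^-,q^-)$ to $(u^+,q^+)$ does not rise above the graph of $f$. The third requires that unstable states can be traced back to the initial time along their characteristics. It forbids the spontaneous creation of spikes, and takes the place of the minimal number of interfaces in \cite{ABSu}.

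Our first two theorems establish well-posedness.

\begin{theorem}\label{t:1}
Assume {\bf (A)}. Every compatible datum has an admissible solution, defined for all $t\ge0$. Its density $u(t,\cdot)\doteq S_t(\bar u,K)$ is unique, and satisfies
\begin{equation}\label{ole}
u_x~\ge~-\frac1{\kappa t}\,.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:2}
Assume {\bf (A)}. The map $S_t$ has a unique extension to all data such that, for $u_i(t)=S_t(\bar u_i,K_i)$, $i=1,2$, and $t>0$, the following holds.
\begin{itemize}
\item[(i)] Set $\delta\doteq\|\bar U_1-\bar U_2\|_{\LL^\infty}+d_H(K_1,K_2)$, where $d_H$ is the Hausdorff distance. Then
\begin{equation}\label{hold}
\sup_{a\in\R}\int_a^{a+1}\bigl|u_1(t,x)-u_2(t,x)\bigr|\,dx~\le~6\,\sqrt{\delta\Big(1+\frac2{\kappa t}\Big)}\,.
\end{equation}
\item[(ii)] If each component of $\R\setminus K_1$ meets at most one component of $\R\setminus K_2$, and vice versa, then
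\begin{equation}\label{lip}
\|u_1(t)-u_2(t)\|_{\LL^1(\R)}~\le~\|\bar u_1-\bar u_2\|_{\LL^1(\R)}+2\,\meas(K_1\triangle K_2).
\end{equation}
\item[(iii)] If $K_1=K_2$ and $\bar u_1\le\bar u_2$, then $u_1(t)\le u_2(t)$.
\end{itemize}
\end{theorem}

For a fixed $K$ the solution map is thus an $\LL^1$ contraction, even at unstable densities. The instability of the model comes from the splitting of an interval of braking drivers, and in that case \eqref{lip} does fail (Example~\ref{ex:1}). The third theorem describes the outcome of this instability.

\begin{theorem}\label{t:3}
Assume {\bf (A)}.
\begin{itemize}
\item[(i)] The maps $R_t\bar u\doteq S_t(\bar u,\R)$ form an $\LL^1$-contractive semigroup, which is unchanged if $f$ is replaced by $\min\{f,g\}$. If $(\bar u_\ve,K_\ve)$ is any datum such that $\|\bar U_\ve-\bar U\|_{\LL^\infty}\le\ve$ and $K_\ve$ meets every interval of length $\ve$, then
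$$\sup_{a\in\R}\,\bigl\|S_t(\bar u_\ve,K_\ve)-R_t\bar u\bigr\|_{\LL^1([a,a+1])}~\le~6\,\sqrt{2\ve\Big(1+\frac2{\kappa t}\Big)}\,.$$
\item[(ii)] Let $\bar u$ and $K\ne\emptyset$ have period $1$, and set $\rho\doteq\int_0^1\bar u\,dx$. Then $u(t)=S_t(\bar u,K)$ satisfies $|u-\rho|\le(2\kappa t)^{-1}$. If $f(\rho)<g(\rho)$, then $u\equiv\rho$ for $t\ge\rho(1-\rho)/\bigl(g(\rho)-f(\rho)\bigr)$. If $f(\rho)>g(\rho)$, then after a finite time $u$ solves $u_t+g(u)_x=0$.
\end{itemize}
\end{theorem}

Under dense small perturbations, therefore, the part of the graph of $f$ lying above $g$ is not observed. For periodic data we also identify $R$ as a vanishing viscosity limit, and we recover the semigroup of \cite{ABS} when $f<g$.

The main idea is that the decreasing parts of the solution can be computed in advance. There the potential agrees with an explicit function $V$, given by the Hopf--Lax formula for the flux $g$ with base points restricted to $K$. We show that $U\ge V$ everywhere, and that on the set $\{U>V\}$ the potential evolves according to the pair $(f,\max\{f,g\})$, which has no unstable densities. The problem becomes a degenerate parabolic obstacle problem, and no interface needs to be tracked.

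The paper is organized as follows. Section~\ref{sec:2} solves the obstacle problem. Section~\ref{sec:3} shows that its solutions yield admissible solutions of \eqref{CL}. Section~\ref{sec:4} proves the converse and completes the proof of Theorem~\ref{t:1}. Theorems~\ref{t:2} and~\ref{t:3} are proved in Sections~\ref{sec:5} and~\ref{sec:6}.

The earlier works closest to ours are the following.
\begin{itemize}
\item In the stable case, Bressan and Shen \cite{BS} characterized the semigroup of \cite{ABS} by the Liu condition together with the continuity of $\theta$. These two papers need no concavity.
\item In the unstable case, \cite{ABSu} treats convex fluxes and finitely many interfaces. Bianchini, Briani and Piccoli \cite{BBP} construct solutions for concave fluxes $f\ge g$ on a bounded interval, again for piecewise monotone data. Bressan and Kanale Suresha \cite{BK} study a model where new interfaces appear at random.
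\item Models with distinct acceleration and deceleration curves go back to Newell \cite{N62}. For a hysteretic model with scanning curves, see Corli and Fan \cite{CF}.
\item The use of the potential is classical in traffic theory \cite{N93}. For constant fluxes $f<g$, equation \eqref{CL} is the one-dimensional total variation flow, which Bonforte and Figalli \cite{BF} studied together with its integrated form. From the theory of viscosity solutions we borrow Perron's method, the Crandall--Ishii lemma and an argument of Jensen, all presented in \cite{CIL}. The proof of \eqref{lip} counts sign changes, in the manner of Sturm and Matano \cite{M}.
\end{itemize}

\section{An obstacle problem}
\label{sec:2}

From now on {\bf (A)} is assumed. We extend $f,g$ continuously to $\R$, by constants, and set
$$\psi~\doteq~\max\{f,g\}.$$
Let $A$ be a bound for $|f|,|g|$, and let $L$ be a Lipschitz constant for both. The function
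$$g^*(\xi)~\doteq~\min_{k\in[0,1]}\bigl\{k\xi-g(k)\bigr\}$$
is of class $\C^1$, with $-1/\kappa\le(g^*)''\le0$. Its derivative is the minimizing value $k$, and $\xi=g'(k)$ whenever $0<k<1$. Given a datum $(\bar u,K)$, define
$$\Phi_y(t,x)~\doteq~\bar U(y)+t\,g^*\Big(\frac{x-y}t\Big),\qquad\quad \Phi_y(0,x)~\doteq~\bar U(y)-(y-x)^+.$$
This is the potential of a complete $g$-rarefaction centered at $y$. For $t>0$, writing $k=(g^*)'\bigl((x-y)/t\bigr)$, one has
\begin{equation}\label{Phi}
\partial_x\Phi_y=k,\qquad\partial_t\Phi_y=-g(k),\qquad\partial_y\Phi_y=\bar U'(y)-k,\qquad\partial_x^2\Phi_y\ge-\frac1{\kappa t}\,.
\end{equation}
The {\bf obstacle} is
\begin{equation}\label{V}
V(t,x)~\doteq~\max_{y\in K}\,\Phi_y(t,x),
\end{equation}
with $V\equiv-\infty$ if $K=\emptyset$. The maximum is attained, because $y\mapsto\Phi_y(t,x)$ is nondecreasing for $y<x-Lt$ and nonincreasing for $y>x+Lt$. One has $V(0,\cdot)\le\bar U$, with equality on $K$. If $K\neq\emptyset$, then \eqref{Phi} gives $0\le V_x\le1$, $|V_t|\le A$, and
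\begin{equation}\label{Vsup}
V(t+r,\,x+\xi r)~\ge~V(t,x)+r\,g^*(\xi)\qquad\hbox{for all }r\ge0,~\xi\in\R.
\end{equation}

Next, consider the functions
$$F^-(p,X)\doteq\begin{cases}f(p)&\hbox{if }X\ge0,\\ \psi(p)&\hbox{if }X<0,\end{cases}
\qquad\qquad
F^+(p,X)\doteq\begin{cases}f(p)&\hbox{if }X>0,\\ \psi(p)&\hbox{if }X\le0.\end{cases}$$
Both are nonincreasing in $X$, and $f\le F^-\le F^+\le\psi$. Moreover, $F^-$ is lower semicontinuous and $F^+$ is upper semicontinuous. For a function $U$, test functions $\vp$ and points with $t>0$, we use the two conditions
\begin{align}
\vp_t+F^-(\vp_x,\vp_{xx})&\le0\qquad\hbox{at every local maximum of $U-\vp$ where $U>V$},\label{sub}\\
\vp_t+F^+(\vp_x,\vp_{xx})&\ge0\qquad\hbox{at every local minimum of $U-\vp$}.\label{super}
\end{align}
Notice that \eqref{super} is exactly (E2).

\begin{definition}
A Lipschitz function $U$ on $\R_+\times\R$ {\bf solves the obstacle problem} if $U(0,\cdot)=\bar U$, $0\le U_x\le1$, $U\ge V$, and \eqref{sub}--\eqref{super} hold. Points where $U=V$ are called {\bf contact points}. The others are called {\bf free}.
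\end{definition}

We shall use three standard facts on viscosity solutions \cite{CL,CIL}.
\begin{itemize}
\item {\it Comparison for first order equations.} Let $H$ have Lipschitz constant $L$, and let $W_1,W_2$ be a continuous subsolution and supersolution of $W_t+H(W_x)=0$ for $t>\tau$. If $W_1\le W_2$ on $\{\tau\}\times[x-Lr,x+Lr]$, then $W_1\le W_2$ at $(\tau+r,x)$.
\item {\it Terminal times.} The inequalities \eqref{sub}--\eqref{super} remain valid at extrema relative to a strip $\{t\le\tau\}$. This is seen by penalizing with $n\bigl((t-\tau)^+\bigr)^2$ and letting $n\to\infty$.
\item {\it Pointwise inequalities.} A first order viscosity inequality holds at every point of differentiability.
\end{itemize}
Let $U$ solve the obstacle problem, and write $u=U_x$, $q=-U_t$. At a contact point, some $\Phi_y$ touches $U$ from below. At every point of differentiability with $t>0$ we thus have
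\begin{equation}\label{qae}
q=g(u)\quad\hbox{at contact points},\qquad\qquad f(u)\le q\le\psi(u)\quad\hbox{at free points}.
\end{equation}

Let $\W$ be the family of all upper semicontinuous functions $W:\R_+\times\R\to\R$ which satisfy \eqref{sub} and $W\le\bar U+Ct$ for some constant $C$.

\begin{proposition}\label{p:ex}
For every datum, the family $\W$ has a largest element $U$, which solves the obstacle problem. We call it the {\bf maximal solution}. The maximal solutions for two data satisfy
\begin{equation}\label{sup}
\|U_1-U_2\|_{\LL^\infty(\R_+\times\R)}~\le~\|\bar U_1-\bar U_2\|_{\LL^\infty}+d_H(K_1,K_2).
\end{equation}
\end{proposition}

\begin{proof}
{\bf 1.} Let $W\in\W$ and $\tau\ge0$. Let $B=B(x)$ be a smooth function such that $B-\bar U$ is bounded and $B\ge\max\{W(\tau,\cdot),V(\tau,\cdot)\}$. We claim that
\begin{equation}\label{bar}
W(t,x)~\le~B(x)+A(t-\tau)\qquad\hbox{for }t\ge\tau.
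\end{equation}
Otherwise, for some $T$ and some small $\ve>0$, the function $W-B-(A+\ve)(t-\tau)-\ve x^2$ has a positive maximum on $[\tau,T]\times\R$. At the maximum point $t>\tau$ and $W>V$. Hence $A+\ve+F^-\le0$, which is impossible. Approximating $\bar U$ from above, we deduce $W\le\bar U+At$.

\step2 Let $U\doteq\sup\W$. The family $\W$ contains $\bar U-At$, and contains $V$ if $K\ne\emptyset$. Therefore $|U-\bar U|\le At$ and $U\ge V$. Since $F^-$ is lower semicontinuous, the upper semicontinuous envelope of a supremum of subsolutions is a subsolution \cite[Lemma~4.2]{CIL}. Thus $U\in\W$.

For $h>0$, the functions $U(t,x-h)$ and $U(t,x+h)-h$ lie in $\W$, because $\bar U$ and $V$ have slopes in $[0,1]$. By maximality, $0\le U_x\le1$.

For $\tau\geq 0$, the function which equals $U$ for $t\le\tau$ and $U(\tau,x)-A(t-\tau)$ for $t\ge\tau$ also lies in $\W$. Hence it is $\le U$. Together with \eqref{bar}, this gives $|U_t|\le A$.

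\step3 Suppose that \eqref{super} fails at some point. We can assume that $U-\vp$ has a strict local minimum there, equal to zero. By upper semicontinuity, $\vp_t+F^+(\vp_x,\vp_{xx})<0$ on a small ball around the point. Replace $U$ by $\max\{U,\vp+\ve\}$ on this ball. For small $\ve>0$ this produces an element of $\W$ which exceeds $U$ at the center, a contradiction.

\step4 Call $\delta$ the right hand side of \eqref{sup}. Since $|\partial_y\Phi_y|\le1$, we have $V_1\le V_2+\delta$. Hence $U_1-\delta$ belongs to the family $\W$ of the second datum, and $U_1-\delta\le U_2$. By symmetry, \eqref{sup} follows.
\end{proof}

\begin{lemma}\label{l:pl}
Let $U$ be a Lipschitz function satisfying \eqref{super}.
\begin{itemize}
\item[(i)] If $U\ge P\doteq c+kx-tf(k)$ on the base and on the lateral sides of a rectangle $[t_0,t_1]\times[a,b]$, then $U\ge P$ on the whole rectangle.
\item[(ii)] If $t\ge0$ and $U(t,x+h)\ge U(t,x)+kh-o(|h|)$ as $h\to0$, then for every $\lambda\in\R$
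$$U(t+r,\,x+\lambda r)~\ge~U(t,x)+r\bigl(\lambda k-\psi(k)\bigr)-o(r)\qquad\hbox{as }r\to0+.$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) For small $\ve>0$, the function $\vp=P-\ve t+\ve^2x^2$ satisfies $\vp_{xx}>0$ and $\vp_t+f(\vp_x)<0$ on the rectangle. Hence the minimum of $U-\vp$ is attained on the base or on the lateral sides. Let $\ve\to0$.

(ii) The function $U$ is a supersolution of $W_t+\psi(W_x)=0$. Compare it with the affine solutions of slope $k$.
\end{proof}

The next lemma is the key structural fact: the density can decrease only on the contact set.

\begin{lemma}\label{l:cvx}
Let $U$ solve the obstacle problem, and let $t>0$. Then $U(t,\cdot)$ is convex on every interval of free points, and $u=U_x$ satisfies \eqref{ole}.
\end{lemma}

\begin{proof}
{\bf 1.} If the first assertion fails, there exist $k,c$ and $x_1<x_0<x_2$ such that all points of $\{t\}\times[x_1,x_2]$ are free, and the function
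$$Z(s,x)~\doteq~U(s,x)-kx+s\,\psi(k)$$
satisfies $Z(t,x_0)>c>Z(t,x_i)$ for $i=1,2$. Below, all sets are taken relative to the strip $[0,t]\times\R$.

\step2 Let $O_i$ be the connected component of $\{Z<c\}$ containing $(t,x_i)$. We claim that it meets the line $s=0$. If not, a point of $O_i$ moved backward in time reaches the boundary of $O_i$, where $Z=c$. Hence $Z$ is bounded on $O_i$. For small $\ve>0$, the function $Z+\ve s+\ve^2\sqrt{1+x^2}$ then attains its minimum over $\overline{O_i}$ at a point of $O_i$. There \eqref{super} gives $-\ve+L\ve^2\ge0$, which is false.

Thus $(t,x_1)$ and $(t,x_2)$ are joined to the line $s=0$ by paths along which $Z<c$. By the Jordan curve theorem, the component $O$ of $\{Z>c\}$ containing $(t,x_0)$ is bounded, and it meets the line $s=t$ only within $]x_1,x_2[$.

\step3 Let $m\doteq\max_{\overline O}Z$. For small $\ve>0$, the maximum of $Z-\ve s+\ve^2x^2$ over $\overline O$ is attained at a point $(s,x)\in O$. This is a contact point. Indeed, if $s>0$, the corresponding test function has $\vp_{xx}<0$ and $\vp_t+\psi(\vp_x)\ge\ve-C\ve^2>0$, so the point is not free. If $s=0$, then $\bar U$ is not convex near $x$, so that $x\in K$. Letting $\ve\to0$ we find a contact point $(s,x)\in O$ where $Z=m$.

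\step4 Move forward from $(s,x)$ with speed $g'(k)$. By \eqref{Vsup}, along this line the function $V-kx+s\psi(k)$ grows at a rate at least $\psi(k)-g(k)\ge0$. It starts from the value $m$ and is everywhere $\le Z$. Hence the line remains in $O$, where $Z\le m$, and it consists of contact points. At time $t$ we obtain a contact point in $]x_1,x_2[$, a contradiction.

\step5 The graph of $x\mapsto U(t,x)+x^2/(2\kappa t)$ now has a local supporting line at every point. At free points this follows from the first assertion, and at contact points from \eqref{Phi}. A continuous function with this property is convex. This proves \eqref{ole}.
\end{proof}

\section{Properties of solutions}
\label{sec:3}

Whenever (E1) holds, $U(t,\cdot)$ is locally semiconvex, locally uniformly for $t>0$. We take $u(t,\cdot)$ right continuous and set
$$\partial U(t,x)~\doteq~\bigl[u(t,x-),\,u(t,x+)\bigr].$$
By semiconvexity, the multifunction $\partial U$ is upper semicontinuous on $\{t>0\}$. In particular, if $\partial U(t,x)=\{k\}$, then $u$ is continuous at $(t,x)$ as a function of both variables. Moreover, the following set is open:
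\begin{equation}\label{Om}
\Omega~\doteq~\bigl\{(t,x)\,;~t>0,~\partial U(t,x)\subset\I\bigr\}.
\end{equation}

\begin{proposition}\label{p:ch}
Let $U$ solve the obstacle problem, and let $t>0$.
\begin{itemize}
\item[(i)] Let $(t,x)$ be a free point with $\partial U(t,x)=\{k\}\subset\I$. Then $z\doteq x-tf'(k)\notin K$, and the segment from $(0,z)$ to $(t,x)$ carries the state $(k,f(k))$. Moreover, $\bar U(x')\ge\bar U(z)+k(x'-z)$ on the component of $\R\setminus K$ containing $z$.
\item[(ii)] For every $y\in K$, the function $U-\Phi_y$ is nondecreasing in time along each ray issuing from $(0,y)$.
\item[(iii)] If $y\in K$ and $U=\Phi_y$ at $(t,x)$, then $U=\Phi_y$ on the segment from $(0,y)$ to $(t,x)$. If in addition $\partial U(t,x)=\{k\}\subset\I$, then $y=x-tg'(k)$ and this segment carries the state $(k,g(k))$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf 1.} Near a free point of $\Omega$, the function $U$ is a viscosity solution of $U_t+f(U_x)=0$, with slopes in a compact interval where $f''<0$. By the Hopf--Lax formula \cite{CS}, if $\partial U=\{k\}$ at such a point, then $U$ is differentiable there, and a short backward segment with speed $f'(k)$ carries the state $(k,f(k))$.

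In the setting of (i), let $]s_0,t[$ be the largest time interval on which the backward segment is free and carries this state. Suppose $s_0>0$, and call $(s_0,x_0)$ the endpoint. Then $k\in\partial U(s_0,x_0)$. For every $k'\in\partial U(s_0,x_0)$, Lemma~\ref{l:pl}(ii) with $\lambda=f'(k)$ gives
$$\psi(k')~\ge~f(k)+f'(k)(k'-k).$$
Near $k$ the function $\psi=f$ is strictly concave. Hence the interval $\partial U(s_0,x_0)$ reduces to $\{k\}$.

If $(s_0,x_0)$ were a contact point, some $\Phi_y\le U$ would touch $U$ there with slope $k$. Its derivative along the segment would be $kf'(k)-g(k)$, which exceeds the derivative $kf'(k)-f(k)$ of $U$. This is impossible. Thus $(s_0,x_0)$ is a free point of $\Omega$, and the segment can be prolonged. We conclude that $s_0=0$.

\step2 Take continuity points $x_n\ne x$ of $u(t,\cdot)$ converging to $x$, from either side. For large $n$, step~1 applies to them, with values $k_n\to k$ and feet $z_n\to z$. Since $u(t,\cdot)$ is nondecreasing near $x$, the difference $z_n-z$ has the same sign as $x_n-x$. Let $P,P_n$ be the affine functions tangent to $U$ along the corresponding segments.

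By convexity, $P\ge P_n$ at $(t,x)$. Along the segment through $(t,x)$, the time derivative of $P-P_n$ is $f(k_n)-f(k)-f'(k)(k_n-k)\le0$. Hence $P\ge P_n$ at $(0,z)$. Exchanging the roles of the two segments, we obtain
\begin{equation}\label{PP}
\bar U(z)\ge P_n(0,z),\qquad\qquad\bar U(z_n)\ge P(0,z_n).
\end{equation}

Suppose that $z\in K$. On the line $x'=z+sg'(k_n)$, $s>0$, we then have
$$U~\ge~\Phi_z~\ge~P_n+s\bigl(f(k_n)-g(k_n)\bigr)~>~P_n.$$
So this line cannot meet the segment from $(0,z_n)$ to $(t,x_n)$, where $U=P_n$. The same argument with $k,P$ in place of $k_n,P_n$ shows that $f'(k)\ne g'(k)$. But then the line and the segment do meet, at the time $(z-z_n)/\bigl(f'(k_n)-g'(k_n)\bigr)$, provided that $n$ is large and $x_n$ lies on the appropriate side of $x$.

Therefore $z\notin K$, and $\bar U$ is convex on the component of $\R\setminus K$ containing $z$. The second inequality in \eqref{PP}, used on both sides of $z$, shows that $k$ is a subgradient at $z$. This proves (i).

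\step3 Fix $y\in K$. To prove (ii) it suffices to show that, at every point of differentiability of $U$,
\begin{equation}\label{ray}
\xi u-q~\ge~g^*(\xi),\qquad\quad\hbox{where}\quad\xi\doteq\frac{x-y}t\,.
\end{equation}
Indeed, this gives monotonicity along almost every ray, hence along every ray by continuity.

If $q\le g(u)$, then \eqref{ray} follows from the definition of $g^*$. Otherwise, by \eqref{qae}, we are in the setting of (i), with $u=k$ and $q=f(k)$. Let $]\alpha,\beta[$ be the component of $\R\setminus K$ containing $z$. Assume $y\ge\beta$, the case $y\le\alpha$ being symmetric. The line $x'=\beta+\xi s$ starts to the right of $z$, and at time $t$ it is at $x+\beta-y\le x$. Hence it meets the segment of (i) at some time $s\in\,]0,t]$. At the meeting point,
$$0~\le~U-\Phi_\beta~=~\bigl[P(0,\beta)-\bar U(\beta)\bigr]+s\bigl[\xi k-f(k)-g^*(\xi)\bigr].$$
The first bracket is $\le0$ by (i). This proves \eqref{ray}.

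\step4 The first assertion in (iii) follows from (ii). If $\partial U(t,x)=\{k\}\subset\I$, then $\Phi_y$ has slope $k$ at $(t,x)$, so that $\xi\doteq(x-y)/t=g'(k)$. For $0<s<t$, (ii) yields
$$0~\le~(U-\Phi_y)(s,y+s\xi')~\le~(U-\Phi_y)(t,y+t\xi')~=~o\bigl(|\xi'-\xi|\bigr).$$
Hence $\partial U=\{k\}$ along the segment. Since $U$ is affine on the segment and $u$ is continuous at its interior points, the segment carries the state $(k,g(k))$.
\end{proof}

\begin{proposition}\label{p:adm}
Let the datum satisfy {\rm (D2)}, and let $U$ solve the obstacle problem. Then $(u,q)=(U_x,-U_t)$ is an admissible solution.
\end{proposition}

\begin{proof}
{\bf 1.} Conditions (E1)--(E3) follow from Lemma~\ref{l:cvx}, \eqref{super} and Proposition~\ref{p:ch}. By \eqref{qae}, $q$ lies between $f(u)$ and $g(u)$. By Lemma~\ref{l:cvx}, a point where $u_x<0$ is a contact point. Hence $q=g(u)$ a.e.\ on $\{u_x<0\}$.

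\step2 Let $U$ be differentiable at $(t,x)$, with $u_x(t,x)>0$. In a punctured neighborhood of $x$, the graph of $U(t,\cdot)$ lies strictly above its tangent line. Lemma~\ref{l:pl}(i), applied on a thin rectangle with base at time $t$, gives $q\le f(u)$. By \eqref{qae}, equality holds unless $x$ lies in the set
$$E~\doteq~\bigl\{x\,;~U(t,x)=V(t,x),~~u(t,x)\in\I,~~u_x(t,x)>0\bigr\}.$$

Suppose that $\meas(E)>0$. Then $E$ has a compact subset $E'$ of positive measure on which the difference quotients of $u(t,\cdot)$ are bounded below by a positive constant. By Proposition~\ref{p:ch}(iii), the continuous map $y(x)\doteq x-tg'(u(t,x))$ sends $E'$ into $K$. For $x<x'$ in $E'$ it satisfies
$$x'-x~\le~y(x')-y(x)~\le~C\bigl(u(t,x')-u(t,x)\bigr).$$
In particular, $y(E')$ has positive measure. Almost every $y=y(x)$ in this set is a density point of $K$ where $\bar U'(y)=\bar u(y)$. Since $y$ attains the maximum in \eqref{V}, from \eqref{Phi} we get $\bar u(y)=u(t,x)$. Thus, on a subset of $K$ with positive measure, $\bar u$ is increasing with difference quotients $\ge1/C$. At a.e.\ point of this subset its approximate derivative exists and is positive, contrary to (D2). This proves \eqref{qq}.

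\step3 For $t>0$, continuity of $t\mapsto u(t,\cdot)$ in $\LL^1_{loc}$ follows from the upper semicontinuity of $\partial U$. It remains to consider $t=0$. Almost every $x_0$ satisfies $\bar U'(x_0)=\bar u(x_0)\doteq k$, and either lies outside $K$ or is a density point of $K$. We show that $u(t,x_0)\to k$ at such a point. Set
$$W^t(\xi)~\doteq~\frac{U(t,x_0+t\xi)-\bar U(x_0)}t\,,$$
and let $W$ be a locally uniform limit of $W^t$ along some sequence $t\to0$. Then $|W(\xi)-k\xi|\le A$. It suffices to prove that $W$ is convex. Indeed, $W$ is then affine with slope $k$. Since the functions $W^t$ are uniformly semiconvex by \eqref{ole}, their one-sided derivatives at $\xi=0$ converge to $k$.

If $x_0\notin K$ and $k\in\I$, then $V(0,x_0)<\bar U(x_0)$, because $0<k<1$. All points near $(0,x_0)$ are free, and $W$ is convex by Lemma~\ref{l:cvx}.

In the remaining cases we have $W(\xi)\ge\ell(\xi)\doteq k\xi-g(k)$. If $k\notin\I$, this is Lemma~\ref{l:pl}(ii). If $x_0$ is a density point of $K$, it follows from $U\ge\Phi_y$, choosing $y\in K$ with $y=x_0+t\xi-tg'(k)+o(t)$. On the other hand, for $x=x_0+t\xi$,
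$$V(t,x)~\le~\max_{|y-x|\le Lt}\bigl\{\bar U(y)+k(x-y)-tg(k)\bigr\}~=~\bar U(x_0)+t\,\ell(\xi)+o(t).$$
By Lemma~\ref{l:cvx}, $W$ is locally convex on $\{W>\ell\}$. At all other points $\ell$ is a supporting line. Hence $W$ is convex.
\end{proof}

The next result shows that no new oscillations are created. We write
$$K(t)~\doteq~\bigl\{x\,;~U(t,x)=V(t,x)\bigr\}.$$

\begin{proposition}\label{p:pm}
Let $U$ solve the obstacle problem. Assume that $K$ is the union of $N$ closed intervals $K_j$, on each of which $\bar U$ is concave. Then, for every $t>0$, the set $K(t)$ is the union of at most $N$ closed intervals, on each of which $U(t,\cdot)$ is concave. In particular, $u(t,\cdot)$ is piecewise monotone.
\end{proposition}

\begin{proof}
The function $V_j\doteq\max_{y\in K_j}\Phi_y(t,\cdot)$ is concave. Suppose $U(t,\cdot)=V_j$ at two points $x_1<x_2$. If $y>y'$, then $\Phi_y-\Phi_{y'}$ is nondecreasing in $x$. Hence points $y\in K$ to the right of $K_j$ satisfy $\Phi_y\le V_j$ for $x\le x_2$, and points to the left of $K_j$ satisfy $\Phi_y\le V_j$ for $x\ge x_1$. Therefore $V(t,\cdot)=V_j$ on $[x_1,x_2]$. On a maximal free subinterval, $U(t,\cdot)-V_j$ would be convex, positive, and zero at the endpoints. This is impossible, so $U(t,\cdot)=V_j$ on $[x_1,x_2]$.
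\end{proof}

\section{Uniqueness}
\label{sec:4}

\subsection{Uniqueness for the obstacle problem}

The potential itself need not be unique, because a constant stable density can carry any flux between $f$ and $g$. We show that its derivative is unique.

\begin{lemma}\label{l:const}
Let $U$ solve the obstacle problem. If $U(\tau,\cdot)$ is affine with slope $k\notin\I$, then $u\equiv k$ for $t\ge\tau$.
\end{lemma}

\begin{proof}
Let $P\doteq U(\tau,x)-(t-\tau)g(k)$. Since $\psi(k)=g(k)$, comparison for the Hamiltonians $g$ and $\psi$ gives $\Phi_y\le P\le U$ for $t\ge\tau$ and $y\in K$. Hence $U(t,\cdot)$ has a supporting line at each contact point. By Lemma~\ref{l:cvx} it is convex. Since $U(t,x)-kx$ is bounded in $x$, it is constant in $x$.
\end{proof}

\begin{proposition}\label{p:un}
Let $U$ be the maximal solution, and let $\widetilde U$ be any solution of the same obstacle problem. Then $\widetilde U_x=U_x$.
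\end{proposition}

\begin{proof}
{\bf 1.} By maximality, $\widetilde U\le U$. We first prove that $\widetilde U=U$ on $[0,\tau]\times\R$, whenever $U$ has a contact point at time $\tau>0$. By Proposition~\ref{p:ch}(iii), there is a line $x=y+\xi t$ along which $U=V\le\widetilde U$ for $t\le\tau$. Suppose that $U>\widetilde U$ somewhere in the strip, say to the right of this line. On the half strip to the right of the line, set
$$\chi\doteq\ln(1+x-y-\xi t),\qquad\qquad W\doteq U-\frac\ve{\tau-t}-\ve^2\chi.$$
The difference $U-\widetilde U$ is bounded on the strip. Hence, for small $\ve>0$, the function $W-\widetilde U$ has a positive maximum, attained only at interior points. At these points $U>V$.

For large $n$, the function $W(t,x)-\widetilde U(t,x')-n|x-x'|^2$ has a local maximum at a point $(t,x,x')$, with $(t,x)$ and $(t,x')$ close to one of these points. The Crandall--Ishii lemma \cite[Theorem~8.3]{CIL} provides numbers $a,p$ and $X\le Y$ such that $(a,p,X)$ lies in the closed parabolic superjet of $W$ at $(t,x)$, and $(a,p,Y)$ lies in the closed parabolic subjet of $\widetilde U$ at $(t,x')$. By the semicontinuity of $F^\pm$,
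$$a+\frac\ve{\tau^2}+\ve^2\chi_t+F^-\bigl(p+\ve^2\chi_x,\,X+\ve^2\chi_{xx}\bigr)~\le~0~\le~a+F^+(p,Y).$$
Since $\chi_{xx}<0$, we have the strict inequality $X'\doteq X+\ve^2\chi_{xx}<Y$. Thus $X'<0$ or $Y>0$, and in both cases $F^-(\cdot,X')\ge F^+(\cdot,Y)$. It follows that $\ve/\tau^2\le(|\xi|+L)\ve^2$, which is false for small $\ve$.

\step2 Let $T$ be the supremum of the times at which $U$ has a contact point, with $T=0$ if there are none. By step~1, $\widetilde U=U$ for $t\le T$. Assume $T<\infty$. For $t>T$ all points are free for $U$. Hence $U(T,\cdot)$ is convex, and $U$ is a subsolution of $W_t+f(W_x)=0$ for $t>T$. For convex Lipschitz data, the solution of this equation is given by Hopf's formula \cite{BE}. Therefore
\begin{equation}\label{hopf}
U(t,x)~\le~\sup_k\,\bigl\{kx-h(k)-(t-T)f(k)\bigr\},
\end{equation}
where $h$ is the Legendre transform of $U(T,\cdot)$.

If $U(T,\cdot)$ is not affine, the supremum can be restricted to the interior of the domain of $h$. For such $k$ one has $\widetilde U(t,x)-kx\to+\infty$ as $|x|\to\infty$, uniformly on bounded time intervals. By Lemma~\ref{l:pl}(i) on large rectangles, $\widetilde U$ lies above each of these planes. Hence $\widetilde U=U$.

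If $U(T,\cdot)$ is affine with slope $k\in\I$, then $\psi(k)=f(k)$. By comparison $\widetilde U$ lies above the only plane in \eqref{hopf}, and again $\widetilde U=U$. If the slope is not in $\I$, Lemma~\ref{l:const} applies to both solutions.
\end{proof}

\subsection{Admissible solutions solve the obstacle problem}

The main difficulty is the inequality $U\ge V$. It says that every point of $K$ actually triggers its spike.

\begin{proposition}\label{p:conv}
Let the datum satisfy {\rm (D3)}. Then the potential $U$ of any admissible solution solves the obstacle problem.
\end{proposition}

\begin{proof}
Since \eqref{super} is (E2), we need to prove $U\ge V$ and \eqref{sub}.

\step1 We claim that, on the open set $\Omega$ in \eqref{Om}, $U$ is locally semiconvex as a function of both variables. Work in a small ball of $\Omega$. By (E3), a.e.\ point $(t,x)$ is the endpoint of a backward segment with speed in $[-L,L]$, along which $U$ has one and the same tangent plane $P$. Using (E1) at the points of this segment, we find
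$$U(s,x')~\ge~P(s,x')-C\bigl(|s-t|^2+|x'-x|^2\bigr)\qquad\hbox{for }s<t.$$
Let $\zeta$ be the restriction of $U+C(t^2+x^2)$ to a line, parametrized by time. For almost every line, $\zeta(s)\ge\zeta(t)+\zeta'(t)(s-t)$ for a.e.\ $t$ and all $s<t$. Hence $t\mapsto\bigl(\zeta(t)-\zeta(s)\bigr)/(t-s)$ is nondecreasing for $t>s$, and $\zeta$ is convex. By continuity, $U+C(t^2+x^2)$ is convex on the ball.

On an open subset of $\Omega$ where $u$ is nondecreasing in $x$, we can take $C=0$. There $U$ is locally convex.

\step2 Fix $\lambda\in\R$. By step~1, the one-sided derivative $D_\lambda U$ in the direction $(1,\lambda)$ exists and is upper semicontinuous on $\Omega$. Hence the set
$$G_\lambda~\doteq~\bigl\{(t,x)\in\Omega\,;~D_\lambda U(t,x)<g^*(\lambda)\bigr\}$$
is open. Almost everywhere on $G_\lambda$ we have $\lambda u-q<g^*(\lambda)\le\lambda u-g(u)$, so that $q>g(u)$. Consequently, a.e.\ on $G_\lambda$, alternative (f) of (E3) holds, and $u_x\ge0$ by \eqref{qq}. By (E1), the singular part of the measure $u_x(t,\cdot)$ is nonnegative. Thus $u$ is locally nondecreasing in $x$ on $G_\lambda$, and $U$ is locally convex there.

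We claim that $G_\lambda$ is backward invariant along lines with speed $\lambda$. Let $(t,x)\in G_\lambda$, and set $y\doteq x-\lambda t$ and $\zeta(s)\doteq U(s,y+\lambda s)$. Let $]s_0,t]$ be the largest interval on which $(s,y+\lambda s)\in G_\lambda$. By convexity, $\zeta'(s_0+)\le\zeta'(t+)<g^*(\lambda)$. If $s_0>0$, then for every $k\in\partial U(s_0,y+\lambda s_0)$ Lemma~\ref{l:pl}(ii) gives
$$\lambda k-\psi(k)~\le~\zeta'(s_0+)~<~g^*(\lambda)~\le~\lambda k-g(k).$$
Hence $k\in\I$. The point $(s_0,y+\lambda s_0)$ thus lies in $\Omega$, and therefore in the open set $G_\lambda$. This contradicts the definition of $s_0$, so $s_0=0$.

\step3 In the same setting, we show that $y\notin K$. By step~2, for some $r>0$ the set $G_\lambda$ contains the parallelogram
$$\bigl\{(s,x')\,;~0<s\le t,~~|x'-y-\lambda s|<r\bigr\}.$$
Letting $s\to0$, we see that $\bar u$ is nondecreasing on $I\doteq\,]y-r,y+r[$. On the section of the parallelogram at time $s$, the function $u(s,\cdot)$ is nondecreasing and takes values in a single component of $\I$. Hence the map $z(x')\doteq x'-sf'(u(s,x'))$ does not decrease distances. By (E3), for a.e.\ small $s$ it sends a.e.\ point of the interval $|x'-y|<r-(L+|\lambda|)s$ into $I\setminus K$. Therefore
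$$2r-2(L+|\lambda|)s~\le~\meas(I\setminus K).$$
Letting $s\to0$ we obtain $\meas(I\cap K)=0$. By (D3), $y\notin K$.

\step4 Let $y\in K$, and let $(t,x)$ be a point of differentiability where $q\le\psi(u)$. If \eqref{ray} failed there, we would have $q>g(u)$, hence $u\in\I$ and $(t,x)\in G_\xi$. This contradicts step~3. So \eqref{ray} holds a.e., and integration along rays gives $U\ge\Phi_y$. Thus $U\ge V$.

\step5 Let $U-\vp$ have a local maximum at a point $(t,x)$ where $U>V$. By semiconvexity, $\partial U(t,x)=\{k\}$ with $k=\vp_x(t,x)$. At a.e.\ point where $q<f(u)$, alternative (g) of (E3) holds, and it gives $U=\Phi_y\le V$. Hence $q\ge f(u)$ a.e.\ near $(t,x)$. Since $u$ is continuous at $(t,x)$, it follows that $U(t-r,x)\ge U(t,x)+rf(k)-o(r)$. Therefore
$$\vp_t+f(\vp_x)~\le~0\qquad\hbox{at }(t,x).$$

\step6 It remains to show that $\vp_t+g(\vp_x)\le0$ at $(t,x)$ if $\vp_{xx}(t,x)<0$. Suppose not. We can assume that the maximum is strict. For some $c,r>0$ we have $\vp_{xx}<0$ and $\vp_t+g(\vp_x+p)\ge c$ whenever $|s-t|,|x'-x|,|p|\le r$. Consider the Lipschitz function
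$$m(s,p)~\doteq~\max_{|x'-x|\le r}\bigl\{(U-\vp)(s,x')-p(x'-x)\bigr\}.$$
For $(s,p)$ close to $(t,0)$, the maximum is attained only at interior points $x'$, where $p=(U-\vp)_x(s,x')$. For fixed $s$, the value $p$ is a nonincreasing function of the maximizer $x'$. By semiconvexity this function is Lipschitz, so it maps null sets to null sets.

Hence, for a.e.\ $(s,p)$, there is a maximizer at which $U$ is differentiable, $u_x$ exists and \eqref{qq} applies. There $u_x\le\vp_{xx}<0$, so that $q=g(u)$ and
$$\partial_sm~=~-g(\vp_x+p)-\vp_t~\le~-c.$$
Integrating in $s$ and letting $p\to0$, we find $m(s,0)>m(t,0)$ for $s<t$ close to $t$. This contradicts the maximality of $(t,x)$, and proves \eqref{sub}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Existence follows from Propositions~\ref{p:ex} and~\ref{p:adm}, uniqueness from Propositions~\ref{p:conv} and~\ref{p:un}, and \eqref{ole} from Lemma~\ref{l:cvx}.
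\end{proof}

For an arbitrary datum we now define
$$S_t(\bar u,K)~\doteq~U_x(t,\cdot),$$
where $U$ is any solution of the obstacle problem.

\begin{remark}
The solution can be restarted at any time $\tau>0$. By Lemma~\ref{l:cvx}, the couple $\bigl(u(\tau),K(\tau)\bigr)$ is a datum. Its obstacle is $\le V(\tau+\cdot,\cdot)$ by \eqref{Vsup}, with equality at the contact points of $U$ by Proposition~\ref{p:ch}(iii). Hence $U(\tau+\cdot,\cdot)$ solves the new obstacle problem, and $u(\tau+t)=S_t\bigl(u(\tau),K(\tau)\bigr)$.
\end{remark}

\begin{remark}
If $f$ is concave and $f\ge g$ on $[0,1]$, as in \cite{BBP}, the solution is explicit. Defining $f^*$ in the same way as $g^*$, one can take
$$U(t,x)~=~\max\Big\{V(t,x),~\max_{y\in\R}\Big[\bar U(y)+tf^*\Big(\frac{x-y}t\Big)\Big]\Big\}.$$
Indeed, in this case $F^\pm=f$. The above function solves $U_t+f(U_x)=0$ where $U>V$. It also satisfies $U_t+f(U_x)\ge0$ a.e., which implies \eqref{super} by concavity.
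\end{remark}

\begin{example}\label{ex:1}
Let $\bar u\equiv\rho$, where $\rho$ lies in a component $]a,b[$ of $\I$. If $K=\emptyset$, the solution is constant. Now let $K=\{0\}$, which is the limit of the compatible choices $K=[0,\ve]$. Set
$$\sigma(k)~\doteq~\frac{g(k)-f(\rho)}{k-\rho}\,.$$
Let $M$ maximize $\sigma$ on $]\rho,b]$, and let $m$ minimize $\sigma$ on $[a,\rho[$. Then $\sigma(M)\le g'(M)$, with equality if $M<b$. Likewise $\sigma(m)\ge g'(m)$, with equality if $m>a$. The solution is
$$u(t,x)~=~\begin{cases}\max\bigl\{m,\,\min\{M,\,(g^*)'(x/t)\}\bigr\}&\hbox{if }\sigma(M)<x/t<\sigma(m),\\[1mm] \rho&\hbox{otherwise},\end{cases}$$
with $q=g(u)$ in the first region and $q=f(\rho)$ in the second. Indeed, the potential $U=ux-qt$ is $\ge V$. One has $q\le f(u)$ everywhere, and $q=f(u)=\psi(u)$ at free points. Both jumps are upward, with chords below the graph of $f$.

A single accelerating driver thus generates a wave of fixed amplitude, whose width grows linearly in time. This shows that the hypothesis in Theorem~\ref{t:2}(ii) cannot be dropped. The spike stops at the crossing point $b$. If $\sigma(b)<g'(b)$, a plateau with $u=b$ opens up between the jump and the rarefaction. When $b$ is the maximal density, this pattern appears in \cite{BBP}.
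\end{example}

\section{Stability estimates}
\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Let $U_1,U_2$ be the maximal solutions, and set $D\doteq U_1-U_2$.

\step1 By \eqref{sup} we have $|D|\le\delta$. By \eqref{ole}, the total variation of $u_i(t,\cdot)$ on an interval of length one is at most $B\doteq1+2/(\kappa t)$. Divide $[a,a+1]$ into $n$ equal parts, and on each of them compare $u_1-u_2$ with its average. This yields
$$\int_a^{a+1}|u_1-u_2|\,dx~\le~2n\delta+\frac{2B}n\,.$$
If $0<\delta\le B$, the choice $n=\lceil\sqrt{B/\delta}\,\rceil$ gives \eqref{hold}. The other cases are trivial.

Given any datum, divide $\R$ into closed cells of length $\ve$. Replace $\bar u$ by its cell averages, and $K$ by the union of the cells which meet it. The new datum is compatible, and its distance from the old one is $\delta\le2\ve$. Hence only one extension of $S_t$ can satisfy (i).

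\step2 Assume $K_1=K_2$, and fix $t>0$ and $c\in\R$. We claim that every connected component $O$ of $\{D>c\}$ in the strip $[0,t]\times\R$ meets the initial line.

Suppose not. Then $O$ contains no contact point of $U_1$. Indeed, such a point is joined to a point $(0,y)$, $y\in K_1$, by a segment on which $U_1=\Phi_{1,y}$. The functions $\Phi_{1,y}$ and $\Phi_{2,y}$ for the two data differ by a constant. By Proposition~\ref{p:ch}(ii) applied to $U_2$, the function $D$ is nonincreasing in time along the segment. The whole segment would thus lie in $O$.

Define $W\doteq U_1-c$ on $O$ and $W\doteq U_2$ on the rest of the strip. For $s>t$, set $W(s,x)\doteq W(t,x)-A(s-t)$. This function is Lipschitz, with $W(0,\cdot)=\bar U_2$. It satisfies \eqref{sub} for the second datum. On $O$, this holds because all points are free for $U_1$. At the other points of the strip, a test function touching $W$ from above also touches $U_2$ from above, relative to the strip. For $s>t$ the inequality is obvious. By maximality $W\le U_2$, which is false on $O$. This proves the claim. By symmetry, it also holds for the components of $\{D<c\}$.

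\step3 Let $x_1<\dots<x_n$ be points where $D(t,\cdot)-c$ takes nonzero values of alternating signs. By step~2, each $(t,x_j)$ is joined to a point $(0,y_j)$ by a path along which $D-c$ keeps its sign. Consecutive paths are disjoint, so that $y_1<\dots<y_n$. Hence $D(t,\cdot)-c$ has no more sign changes than $D(0,\cdot)-c$.

The total variation of a continuous function is the integral with respect to $c$ of this number of sign changes. Therefore
\begin{equation}\label{contr}
\|u_1(t)-u_2(t)\|_{\LL^1}~\le~\|\bar u_1-\bar u_2\|_{\LL^1}\qquad\hbox{if }K_1=K_2.
\end{equation}
The case $n=2$ shows that $D(t,\cdot)$ is nonincreasing if $D(0,\cdot)$ is. This proves (iii).

\step4 In the setting of (ii), we can assume $\meas(K_1\triangle K_2)<\infty$. For each component $I=\,]\alpha,\beta[$ of $\R\setminus K_1$, the set $I'\doteq I\setminus K_2$ is an interval, possibly empty. Modify $\bar u_1$ on $I\setminus I'$, by setting it equal to $0$ to the left of $I'$ and equal to $1$ to the right of $I'$. If $I'=\emptyset$, set it equal to $0$ on $I$. Call $\bar v_1$ the resulting function. It differs from $\bar u_1$ only on $K_2\setminus K_1$.

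Both $(\bar v_1,K_1)$ and $(\bar v_1,K_1\cup K_2)$ are data, and they have the same obstacle. Indeed, by \eqref{Phi}, for $y\in I\setminus I'$ one has $\Phi_y\le\Phi_\alpha$ on the part where $\bar v_1=0$, and $\Phi_y\le\Phi_\beta$ on the part where $\bar v_1=1$. The endpoints used here are finite, since these parts have finite measure. Hence $S_t(\bar v_1,K_1)=S_t(\bar v_1,K_1\cup K_2)$.

Define $\bar v_2$ symmetrically. Three applications of \eqref{contr} give
$$\|u_1(t)-u_2(t)\|_{\LL^1}~\le~\|\bar u_1-\bar v_1\|_{\LL^1}+\|\bar v_1-\bar v_2\|_{\LL^1}+\|\bar v_2-\bar u_2\|_{\LL^1}.$$
The first and the last term add up to at most $\meas(K_1\triangle K_2)$. The middle term is at most $\|\bar u_1-\bar u_2\|_{\LL^1}+\meas(K_1\triangle K_2)$. This proves \eqref{lip}.
\end{proof}

\section{Small perturbations and long time behavior}
\label{sec:6}

The pair $(\min\{f,g\},g)$ satisfies {\bf (A)} and has no unstable densities. By a {\bf relaxed potential} we mean a Lipschitz function $W$ with $0\le W_x\le1$ which satisfies \eqref{sub}--\eqref{super} for this pair without any obstacle, that is, with $V\equiv-\infty$.

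\begin{lemma}\label{l:rel}
{\rm (i)} Every solution of the obstacle problem for the pair $(f,g)$ with $K=\R$ is a relaxed potential.

{\rm (ii)} A relaxed potential $W$ with $W(0,\cdot)=\bar U$ solves the obstacle problem for the pair $(\min\{f,g\},g)$, for every datum $(\bar u,K)$. Moreover, $W_x(t,\cdot)=R_t\bar u$.
\end{lemma}

\begin{proof}
(i) Since $K=\R$, Proposition~\ref{p:ch}(i) and \eqref{qae} give $q\le g(u)$ a.e. By the concavity of $g$, the same inequality holds for the mollifications of $U$. Hence $\vp_t+g(\vp_x)\ge0$ at every local minimum of $U-\vp$. Together with \eqref{super} for the pair $(f,g)$, this yields \eqref{super} for the new pair.

At free points, \eqref{sub} for the new pair is weaker than for the original one. At a contact point, a test function touching $U$ from above also touches some $\Phi_y$, so that $\vp_t+g(\vp_x)=0$. Again the required inequality holds.

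(ii) One has $W_t+g(W_x)\ge0$ a.e. Hence \eqref{ray} holds, and $W\ge\Phi_y$ for every $y\in\R$. This gives the first assertion. By Proposition~\ref{p:un}, all relaxed potentials with the same initial value have the same derivative. By (i), this derivative is $R_t\bar u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}]
{\bf 1.} The class of relaxed potentials is invariant under forward shifts in time, and depends on $f$ only through $\min\{f,g\}$. By Lemma~\ref{l:rel}, $R$ is a semigroup with the stated invariance. Contractivity and the error estimate follow from Theorem~\ref{t:2}. This proves (i).

\step2 Let the datum be periodic, and let $U$ be the maximal solution. By maximality, $U(t,x)-\rho x$ has period one in $x$. For $0<h<1$, \eqref{ole} gives
$$u(t,x-h)-\frac h{\kappa t}~\le~u(t,x)~\le~u(t,x+h)+\frac h{\kappa t}\,.$$
Integrating in $h$ we obtain $|u-\rho|\le(2\kappa t)^{-1}$.

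\step3 Let $f(\rho)<g(\rho)$, and assume that $u(t,\cdot)$ is not constant. By Lemma~\ref{l:const}, $u(s,\cdot)$ is not constant for any $s\le t$. Set
$$\mu(s)~\doteq~\min_x\bigl\{U(s,x)-\rho x\bigr\}.$$
Let $a$ be a point where $U(s,x)-\rho x$ attains its maximum. Lemma~\ref{l:pl}(i), on the rectangle $[s,s+r]\times[a,a+1]$, gives $\mu(s+r)\ge\mu(s)-rf(\rho)$ for small $r>0$. Hence $\mu(t)\ge\mu(0)-tf(\rho)$.

On the other hand, $U(t,\cdot)$ is not convex, so there is a contact point at time $t$. Since $\Phi_y(t,x)\le\bar U(y)+\rho(x-y)-tg(\rho)$, we get $\mu(t)\le\max_y\{\bar U(y)-\rho y\}-tg(\rho)$. The oscillation of $\bar U(y)-\rho y$ is at most $\rho(1-\rho)$, because $0\le\bar u\le1$. Therefore $t\bigl(g(\rho)-f(\rho)\bigr)\le\rho(1-\rho)$.

\step4 Let $f(\rho)>g(\rho)$. For large $t$, all values $k$ of $u(t,\cdot)$ lie in $\I$ and satisfy $t|k-\rho|\le1/(2\kappa)$. At a free point where $u$ is continuous, Proposition~\ref{p:ch}(i) gives
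$$U(t,x)~=~\bar U(z)+t\bigl(kf'(k)-f(k)\bigr)~=~\rho x-tf(\rho)+O(1).$$
Choosing $y\in K$ within distance one from $x-tg'(\rho)$, we also have
$$U(t,x)~\ge~\Phi_y(t,x)~=~\rho x-tg(\rho)+O(1).$$
For large $t$ these two relations are incompatible. Since the set of free points is open, it follows that $U(t,\cdot)=V(t,\cdot)$ for all large $t$. By \eqref{qae}, $q=g(u)$.
\end{proof}

Finally, we relate $R$ to the viscous approximations of \cite{ABS}. Let $\theta_\ve:\R\to[0,1]$ be smooth and nondecreasing, with $\theta_\ve(s)=\theta(s)$ for $|s|\ge\ve$.

\begin{proposition}
Let $\bar u$ be periodic, let $\ve_n,\delta_n\to0+$, and let $f_n<g$ be $\C^2$ functions converging uniformly on $[0,1]$ to $\min\{f,g\}$. Let $u_n$ be the periodic solution of the parabolic problem
$$u_t+\Big[\theta_{\ve_n}(u_x)f_n(u)+\bigl(1-\theta_{\ve_n}(u_x)\bigr)g(u)\Big]_x=\delta_nu_{xx},\qquad u(0,\cdot)=\bar u.$$
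Then $u_n(t)\rightharpoonup R_t\bar u$ weakly, for every $t\geq 0$. In particular, if $f\in\C^2$ and $f<g$ on $[0,1]$, then $S_t(\bar u,K)$ is independent of $K$ and coincides with the semigroup of \cite{ABS}.
\end{proposition}

\begin{proof}
The potentials $U_n$ satisfy $0\le\partial_xU_n\le1$ and solve
$$U_t+\theta_{\ve_n}(U_{xx})f_n(U_x)+\bigl(1-\theta_{\ve_n}(U_{xx})\bigr)g(U_x)~=~\delta_nU_{xx}.$$
By Duhamel's formula, $|U_n(t,x)-U_n(s,x)|\le C\bigl(|t-s|+\sqrt{\delta_n|t-s|}\,\bigr)$. Hence every subsequence has a further subsequence converging locally uniformly to a Lipschitz function $W$.

Let $W-\vp$ have a strict local minimum. At nearby minimum points of $U_n-\vp$ one has $\partial_x^2U_n\ge\vp_{xx}$. There the convective flux is $\le g$, and for large $n$ it equals $f_n$ if $\vp_{xx}>0$. Passing to the limit we obtain \eqref{super} for the pair $(\min\{f,g\},g)$. Local maxima are treated in the same way. Thus $W$ is a relaxed potential, and both assertions follow from Lemma~\ref{l:rel}(ii).
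\end{proof}

\section{Concluding Remarks}
\label{sec:7}

It was suggested in \cite{ABS,ABSu} that spikes triggered at unstable densities would persist and could develop into stop-and-go waves. For concave fluxes the answer depends on the road. On the whole line, a single perturbation produces a wave of permanent amplitude (Example~\ref{ex:1}). On a ring road every admissible solution decays at least as fast as $1/t$. Sustained oscillations then require repeated perturbations, as in \cite{BK}, or a loss of concavity. For instance, suppose that $f=g$ at two densities $a<b$, and that on $[a,b]$ the chord through these two points of the graphs lies above $g$ and below $f$. Then every square wave with values $a$ and $b$ travels unchanged, with Liu admissible jumps.

The substitution $u\mapsto1-u$ transfers our results to convex fluxes. Crossing fluxes with inflection points in the unstable region are not covered. In that case characteristics can leave a shock tangentially, so that both (E3) and the obstacle \eqref{V} have to be modified. Well-posedness in this generality remains open.

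\end{document}
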